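\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\cnot}{\mathrm{CNOT}}
\newcommand{\nG}{\mathsf{G}}
\newcommand{\nM}{\mathsf{M}}
\newcommand{\nD}{\mathsf{D}}
\newcommand{\nN}{\mathsf{N}}
\newcommand{\nV}{\mathsf{V}}
\newcommand{\nW}{\mathsf{W}}
\newcommand{\hG}{\widehat{\mathsf{G}}}
\newcommand{\hD}{\widehat{\mathsf{D}}}
\newcommand{\hN}{\widehat{\mathsf{N}}}
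\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{A scalable quantum neural network for exact synthesis of\\
$n$-qubit unitaries with the minimum number of gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
In this paper, we construct a quantum neural network that represents every matrix in $\SU(2^n)$ exactly and has $4^n-1$ gates in total. Each gate is a one-qubit rotation $R_x$ or $R_z$, or a two-qubit rotation $R_{zx}$, and the sequence of gates does not depend on the target. Since $4^n-1$ is the dimension of the group, this count is optimal for every $n$. The same recursion gives a circuit with $4^n-1$ one-qubit rotations and $\frac13(4^n-1)+2^n-2n-1$ $\cnot$ gates. The leading coefficient $\frac13$ improves on the published values $\frac12$, for circuits with the optimal number of rotations, and $\frac{85}{192}$, without this restriction. Both networks are scalable, and their angles are computed by matrix factorizations in $O(8^n)$ operations. We also prove that one layer of the Standard Recursive Block Basis network of Sarma Sarkar and Adhikari represents every matrix in $\SU(2^n)$ with zero error, which answers their question on the number of layers.

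\medskip
\noindent{\bf Key words.} Quantum neural network, parametrized quantum circuit, quantum compilation, generalized Euler angles, Cartan decomposition, special unitary matrices

\section{Introduction}

Writing a unitary matrix of order $2^n$ as a product of one- and two-qubit gates is the basic task of quantum compilation. It is always possible with one-qubit gates and $\cnot$ gates \cite{barenco}, and so the interest lies in the number of gates. The group $\SU(2^n)$ has dimension $4^n-1$. Hence a general unitary needs at least $4^n-1$ one-parameter rotations. If the $\cnot$ is the only entangling gate, it also needs at least $\frac14(4^n-3n-1)$ of these \cite{smb}.

Most exact constructions apply matrix decompositions recursively; see \cite{khaneja,cartan}. The quantum Shannon decomposition \cite{sbm} uses $\frac{23}{48}4^n+O(2^n)$ $\cnot$ gates. Krol and Al-Ars \cite{krol} lowered the coefficient to $\frac{22}{48}$, and Kang and Oh \cite{kang} lowered it to $\frac{85}{192}$. The latter authors also describe heuristic variants, which rest on a conjecture and reach $\frac5{12}$ at best. A second line of work keeps the number of rotations at the optimal value $4^n-1$. This was achieved in \cite{mottonen}, and then with $\frac12 4^n+O(2^n)$ $\cnot$ gates in \cite{bergholm}. Kottmann et al.\ \cite{kottmann} recently improved the lower-order terms, and their circuit has about $\frac32 4^n$ gates in total. For three qubits, a result of Dong and Fan, reproved and extended in \cite{yang}, shows that the optimal number of $\cnot$ gates is $14$.

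An alternative is to fix a parametrized circuit, or quantum neural network, and to fit its angles to the target. Brick wall circuits that meet both lower bounds have been proposed, with numerical evidence of universality for a few qubits \cite{brick}. Sarma Sarkar and Adhikari \cite{srbb} defined a scalable network for every $n$ from the exponentials of their \emph{Standard Recursive Block Basis} (SRBB). With $L$ layers, they bound its cost by $L(2\cdot4^n+(n-5)2^{n-1})$ $\cnot$ gates and $L(\frac32 4^n-\frac52 2^n+1)$ $R_z$ gates. The angles are found by non-convex optimization, and the number of layers needed for a given error is left as an open problem. Belli, Mordacci and Amoretti \cite{belli} reduced the $\cnot$ count of this network and tested a single layer numerically.

The problem also has a Lie theoretic form. If finitely many one-parameter subgroups generate a compact connected Lie group, then every element is a product of a bounded number of factors from them \cite{dalessandro}. The least such bound is called the order of generation, and it is at least the dimension of the group. Euler angles attain the dimension for $\SU(2)$, and the canonical decomposition of two-qubit gates attains it for $\SU(4)$. Minimal sets of Pauli strings that generate $\SU(2^n)$ are studied in \cite{smith}. However, the parameter-optimal circuits mentioned above either rotate about Pauli strings of large weight or, equivalently, contain on the order of $4^n$ fixed entangling gates in addition to the rotations.

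In this paper, we show that the fixed gates can be removed altogether. Our main result, Theorem~\ref{thm:main}, gives for every $n$ an explicit sequence $P_1,\dots,P_{4^n-1}$ of Pauli strings of the forms $X_j$, $Z_j$ and $Z_jX_l$, $j\ne l$, such that
\begin{equation}\label{eq:main}
\SU(2^n)=\Big\{\exp(i\theta_1P_1)\exp(i\theta_2P_2)\cdots\exp(i\theta_{4^n-1}P_{4^n-1}) \;:\; \theta_1,\dots,\theta_{4^n-1}\in\mathbb{R}\Big\}.
\end{equation}
Thus the order of generation of $\SU(2^n)$ by these one- and two-qubit rotations equals its dimension. The network is scalable in the sense of \cite{srbb}: the circuit for $n+1$ qubits is obtained by appending gates to the circuit for $n$ qubits.

Next, we apply the same recursion to one-qubit rotations and $\cnot$ gates, which is the setting of \cite{srbb}. Theorem~\ref{thm:cnot} gives a circuit with exactly $4^n-1$ rotations and $\frac13 4^n+O(2^n)$ $\cnot$ gates, even when the qubits lie on a line. Table~\ref{tab:formulas} compares these counts with earlier ones. We also settle the question on the number of layers in \cite{srbb}: by Theorem~\ref{thm:srbb}, one layer gives zero error for every target.

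\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Method & Rotation gates & $\cnot$ gates\\
\midrule
SRBB, per layer \cite{srbb} & $\frac32 4^n-\frac52 2^n+1$ ($R_z$ gates) & $2\cdot4^n+(n-5)2^{n-1}$\\
Block-ZXZ \cite{krol} & $\frac54 4^n-\frac32 2^n+1$ (see \cite{kottmann}) & $\frac{22}{48}4^n-\frac32 2^n+\frac53$\\
Kang and Oh \cite{kang} & not optimized & $\frac{85}{192}4^n-\frac32 2^n+\frac83$\\
Kottmann et al.\ \cite{kottmann} & $4^n-1$ & $\frac12 4^n-\frac38(n+2)2^n+n-1$\\
\midrule
Theorem~\ref{thm:cnot} & $4^n-1$ & $\frac13(4^n-1)+2^n-2n-1$\\
Theorem~\ref{thm:main} & $4^n-1$ (including $R_{zx}$) & $0$\\
\bottomrule
\end{tabular}
\caption{Gate counts for a general $n$-qubit unitary. In the last row the rotations act on one or two qubits; in the other rows they act on one qubit.}
\label{tab:formulas}
\end{table}

The constructions avoid multi-controlled rotation gates. Instead, we build a circuit that conjugates a fixed Pauli matrix into an arbitrary traceless Hermitian unitary matrix. Such a circuit on $k$ consecutive qubits is assembled from four circuits of the same kind on $k-1$ qubits, two without the first qubit and two without the last. No parameter is wasted in this step, and the two controlled gates that it needs can be absorbed into the generators. Several ingredients are known. Lemma~\ref{lem:two} is the cosine-sine decomposition in another form, and Lemma~\ref{lem:three} is a case of the Cartan decomposition for two commuting involutions \cite{matsuki}. Lemma~\ref{lem:double} extends the step used for uniformly controlled one-qubit gates in \cite{bergholm}. The square root in Lemma~\ref{lem:demux} is in the spirit of demultiplexing \cite{sbm}, and products of reflections are used for controlled gates on three qubits in \cite{yang}. Our contribution is the recursion, which keeps the count of parameters exact while every generator stays on at most two qubits.

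The rest of the paper is organized as follows. Section~\ref{sec:refl} collects the matrix decompositions that we need. Section~\ref{sec:srbb} treats the SRBB network. In Section~\ref{sec:main} we construct the network with $4^n-1$ gates and give an algorithm for its angles. Section~\ref{sec:cnot} presents the circuit with $\cnot$ gates, and Section~\ref{sec:concl} concludes the paper.

\section{Decompositions through Hermitian unitary matrices}\label{sec:refl}

In this section, we derive two lemmas from the cosine-sine decomposition. We denote the Pauli matrices by $\sigma_1,\sigma_2,\sigma_3$ and the identity matrix of order $m$ by $I_m$.

\begin{definition}
A \emph{reflection} is a Hermitian unitary matrix with trace zero. For a reflection $A$, let $K(A)$ be the group of unitary matrices that commute with $A$. Two reflections $A$ and $B$ are \emph{independent}, written $A\perp B$, if $AB=BA$ and $\tr(AB)=0$.
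\end{definition}

Any two reflections of the same order are unitarily similar, and so they have the same determinant. Further, $B\perp A$ holds if and only if $B$ restricts to a reflection on each of the two eigenspaces of $A$. Hence $K(A)$ acts transitively by conjugation on the reflections independent of $A$.

We recall the cosine-sine decomposition \cite{paige}. If $A=\sigma_3\otimes I_m$, then every $W\in\U(2m)$ can be written as
\begin{equation}\label{eq:csd}
W=k\,\Gamma\,k',\qquad k,k'\in K(A),\qquad
\Gamma=\begin{bmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{bmatrix},
\end{equation}
where $\Theta$ is a real diagonal matrix of order $m$.

\begin{lemma}\label{lem:two}
Let $A$ and $S$ be reflections of order $2m$, and let $U\in\U(2m)$.
\begin{itemize}
\item[(a)] There is a reflection $M$ with $MAM=S$.
\item[(b)] If $m$ is even, there is a reflection $N$ with $N\perp A$ and $N\perp S$.
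\item[(c)] There are $k\in K(A)$ and a reflection $M$ with $U=kM$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $A=\sigma_3\otimes I_m$, and write $S=WAW^\dagger$ with $W$ unitary. By equation~\eqref{eq:csd},
\[
S=k\,\Gamma A\Gamma^\dagger k^\dagger=k\,(\sigma_3\otimes\cos2\Theta+\sigma_1\otimes\sin2\Theta)\,k^\dagger .
\]
For (a), take $M=k\,\Gamma A\,k^\dagger=k(\sigma_3\otimes\cos\Theta+\sigma_1\otimes\sin\Theta)k^\dagger$. This is a reflection, and $MAM=MAM^\dagger=k\,\Gamma A\Gamma^\dagger k^\dagger=S$.

For (b), take $N=k(I_2\otimes J)k^\dagger$, where $J$ is a diagonal reflection of order $m$. Then $N$ commutes with $A$ and $S$. Moreover $\tr(NA)=\tr(NS)=0$, since $\sigma_1$ and $\sigma_3$ are traceless.

For (c), use (a) to choose $M$ with $MAM=U^\dagger AU$. Then $(UM)^\dagger A(UM)=A$, so $UM\in K(A)$ and $U=(UM)M$.
\end{proof}

\begin{lemma}\label{lem:three}
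If $A\perp B$ are reflections of order $d$, then $\U(d)=K(A)\,K(B)\,K(AB)$.
\end{lemma}

\begin{proof}
Note that $4$ divides $d$, and that $AB$ is a reflection independent of $B$. Given $U\in\U(d)$, set $S=U(AB)U^\dagger$ and choose $N$ as in Lemma~\ref{lem:two}(b). Since $B$ and $N$ are both independent of $A$, there is $g\in K(A)$ with $gBg^\dagger=N$. Then $g^\dagger Sg\perp B$, so there is $h\in K(B)$ with $h(AB)h^\dagger=g^\dagger Sg$. Therefore $(gh)^\dagger U\in K(AB)$.
\end{proof}

\section{Exact parametric representation by one SRBB layer}\label{sec:srbb}

First we recall the network of \cite{srbb}. Label the standard basis vectors by $0,1,\dots,2^n-1$, and identify these integers with vectors of $\F_2^n$ through their binary expansions. The traceless elements of the SRBB are of two kinds.
\begin{itemize}
\item The diagonal elements are the $2^n-1$ tensor products of $I_2$ and $\sigma_3$ other than the identity.
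\item For each pair $\{u,v\}$ of distinct labels there are two reflections $B^1_{uv}$ and $B^2_{uv}$. They act as $\sigma_1$ and $\pm\sigma_2$, respectively, on the coordinates $u,v$, and they are diagonal with entries $\pm1$ on the other coordinates.
\end{itemize}
One layer is the product $\zeta\Psi\Phi$ defined in \cite[Section~4]{srbb}. Here $\zeta$ is the product of the exponentials of the diagonal elements. The factors of $\Psi$ and $\Phi$ are block diagonal matrices with blocks of order $2$, conjugated by $\cnot$ circuits $\Pi\mathsf T^e_{n,y}$ and $\Pi\mathsf T^o_{n,y}$. By their definition in \cite[Section~5.1]{srbb}, these circuits are linear maps of $\F_2^n$ that send $1$ to $2y+1$ and to $2y$, respectively. Consequently,
\begin{equation}\label{eq:layer}
\zeta\Psi\Phi=\zeta\prod_{x}\ \prod_{\{u,v\}\,:\,u\oplus v=x}\exp(i\alpha_{uv}B^1_{uv})\exp(i\beta_{uv}B^2_{uv}),
\end{equation}
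where $x$ runs from left to right through
\begin{equation}\label{eq:order}
1,\,3,\,5,\,\dots,\,2^n-1,\ \ 2,\,4,\,6,\,\dots,\,2^n-2 .
\end{equation}
The argument below does not depend on the signs on the diagonals, or on the order of the pairs with a given $x$.

For a subspace $V$ of $\F_2^n$, let $K_V$ be the group of unitaries that are block diagonal with respect to the partition of the labels into cosets of $V$. In particular, $K_0$ is the group of diagonal unitaries.

\begin{lemma}\label{lem:xor}
$\U(2^n)=\prod_x K_{\langle x\rangle}$, where $x$ runs through the sequence~\eqref{eq:order}.
\end{lemma}

\begin{proof}
Suppose that $W\subset V$ has codimension two, and let $V_1,V_2,V_3$ be the three subspaces strictly between $W$ and $V$, in any order. On a coset $u+V$, let $A_r$ be the diagonal reflection with entries $1$ on $u+V_r$ and $-1$ elsewhere. Then $A_1\perp A_2$ and $A_3=A_1A_2$. Applying Lemma~\ref{lem:three} on each coset gives
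\begin{equation}\label{eq:KV}
K_V=K_{V_1}K_{V_2}K_{V_3}.
\end{equation}

Now let $W_j=\langle2,4,\dots,2^j\rangle$ for $0\le j\le n-1$, with $W_0=0$. If $c\neq0$ is the least element of the coset $c\oplus W_j$, let $P(c,j)$ be the product of the groups $K_{\langle x\rangle}$ over the elements $x$ of this coset, in increasing order. We claim that
\begin{equation}\label{eq:claim}
K_{\langle c,W_j\rangle}=P(c,j)\,K_{W_j}=K_{W_j}\,P(c,j).
\end{equation}
This is clear for $j=0$. For $j\ge1$ we have $P(c,j)=P_1P_2$, where $P_1=P(c,j-1)$ and $P_2=P(c\oplus2^j,j-1)$. Put $W=W_{j-1}$, $V_1=\langle c,W\rangle$, $V_2=\langle c\oplus2^j,W\rangle$ and $V_3=W_j$. Each group $K_{V_r}$ contains $K_W$. Hence equation~\eqref{eq:KV} and the induction hypothesis give
\begin{align*}
K_{\langle c,W_j\rangle}&=K_{V_1}K_{V_2}K_{V_3}=P_1K_WK_{V_2}K_{V_3}=P_1P_2K_WK_{V_3}=P_1P_2K_{W_j},\\
K_{\langle c,W_j\rangle}&=K_{V_3}K_{V_1}K_{V_2}=K_{V_3}K_{V_1}K_WP_2=K_{V_3}K_WP_1P_2=K_{W_j}P_1P_2 .
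\end{align*}
This proves the claim.

The first equality in \eqref{eq:claim} gives $\U(2^n)=P(1,n-1)K_{W_{n-1}}$. The second gives $K_{W_{j+1}}=K_{W_j}P(2^{j+1},j)$ for $0\le j\le n-2$. Therefore
\[
\U(2^n)=P(1,n-1)\,K_0\,P(2,0)\,P(4,1)\cdots P(2^{n-1},n-2).
\]
The factor $K_0$ is absorbed by its left neighbor, and the other factors follow the order~\eqref{eq:order}.
\end{proof}

\begin{theorem}\label{thm:srbb}
For every $n$, every $U\in\SU(2^n)$ is equal to one SRBB layer $\zeta\Psi\Phi$ for suitable values of its $4^n-1$ parameters.
\end{theorem}

\begin{proof}
Let $G_{uv}$ be the group of unitaries that are diagonal outside the principal block of order $2$ indexed by $u,v$. Then $K_{\langle x\rangle}$ is the product, in any order, of the groups $G_{uv}$ with $u\oplus v=x$. By Lemma~\ref{lem:xor}, we can write $U=g_1\cdots g_r$, with one factor from each $G_{uv}$, in the order of equation~\eqref{eq:layer}.

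The matrix $e=\exp(i\alpha B^1_{uv})\exp(i\beta B^2_{uv})$ lies in $G_{uv}$, and its block is $b=\exp(i\alpha\sigma_1)\exp(\pm i\beta\sigma_2)$. On the Bloch sphere, $b^\dagger\sigma_3b$ arises from the $z$-axis by a rotation about the $x$-axis followed by a rotation about the $y$-axis. So it can be any reflection of order $2$. Given $g\in G_{uv}$ with block $g'$, choose $\alpha,\beta$ such that $b^\dagger\sigma_3b=g'^\dagger\sigma_3g'$. Then $g'b^\dagger$ commutes with $\sigma_3$, and so $g=\Delta e$ with $\Delta$ diagonal.

Apply this to $g_r$, absorb the diagonal factor into $g_{r-1}$, and continue to the left. We obtain $U=\Delta e_1\cdots e_r$ with $\Delta$ diagonal. Each $e_s$ has determinant one because the generators are traceless. Hence $\det\Delta=1$ and $\Delta=\exp(iH)$ for a real traceless diagonal matrix $H$. Expanding $H$ in the diagonal SRBB elements gives the parameters of $\zeta$.
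\end{proof}

\begin{remark}
Thus the objective function of \cite[Algorithm~2]{srbb} has minimum zero at the first layer. Any error that remains in a numerical fit is due to the optimizer and to rounding. The layer has the optimal number of parameters, but its circuit is much longer than $4^n-1$ gates. We remove this overhead in the next section.
\end{remark}

\section{Exact representation of $n$-qubit unitaries by $4^n-1$ gates}\label{sec:main}

We write $X_j$ and $Z_j$ for $\sigma_1$ and $\sigma_3$ acting on qubit $j$, and call them the two \emph{axes} of this qubit. A \emph{register} $Q$ is a set of qubits, and $\U(Q)$ and $\SU(Q)$ are the unitary and special unitary groups of order $2^{|Q|}$. For the empty register these are $\U(1)$ and $\{1\}$. A matrix on a register is extended by the identity to larger registers. We put $[a,b]=\{a,a+1,\dots,b\}$, which is empty if $a>b$.

For a Pauli string $P\ne I$, the symbol $(P)$ denotes the rotation $\exp(i\theta P)$ with a free angle $\theta$, and $P$ is its \emph{generator}. A \emph{network} is a finite sequence of such rotations and possibly of fixed gates. Every rotation has its own angle, even when a subnetwork is repeated. The \emph{matrices of a network} are the products obtained by choosing the angles. Networks are written in the order of matrix multiplication.

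Let $A$ be an axis of a qubit $c\notin Q$. The matrices on $\{c\}\cup Q$ that commute with $A$ are those of the form
\[
(u_0,u_1)_A=\tfrac12(I+A)\,u_0+\tfrac12(I-A)\,u_1,
\]
with $u_0,u_1$ acting on $Q$, and they multiply componentwise. For an axis $T$ on $Q$, define the controlled gate $\Lambda(A,T)=(I,T)_A=\frac12(I+A+T-AT)$. It is its own inverse. If $P$ is a Pauli string on $Q$, then
\begin{equation}\label{eq:twist}
\Lambda(A,T)\,P\,\Lambda(A,T)=(P,TPT)_A=
\begin{cases}P&\text{if }PT=TP,\\ AP&\text{if }PT=-TP.\end{cases}
\end{equation}

\begin{definition}\label{def:complete}
Let $P$ be an axis on a register $Q$, and let $A$ be an axis of a qubit $c\notin Q$.
\begin{itemize}
\item[(a)] A network on $Q$ is \emph{$P$-complete} if every reflection on $Q$ equals $uPu^\dagger$ for some matrix $u$ of the network.
\item[(b)] A network on $\{c\}\cup Q$ is \emph{$P$-complete over $A$} if its matrices commute with $A$, and every reflection independent of $A$ equals $uPu^\dagger$ for one of them.
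\item[(c)] A network on $\{c\}\cup Q$ is a \emph{demultiplexer for $A$ on $Q$} if its matrices have the form $(u_0,u_1)_A$ with $u_0,u_1\in\SU(Q)$, and $u_0u_1^\dagger$ takes every value in $\SU(Q)$. Here $Q$ may be empty, in which case the empty network is a demultiplexer.
\end{itemize}
\end{definition}

On one qubit, $(Z_j)(X_j)$ is $Z_j$-complete and $(X_j)(Z_j)$ is $X_j$-complete, since the two angles give spherical coordinates on the Bloch sphere.

\subsection{Composition of networks}

The following four lemmas are used both in this section and in Section~\ref{sec:cnot}.

\begin{lemma}\label{lem:double}
Let $T$ and $P$ be axes on $Q$, let $A$ be an axis of a qubit outside $Q$, and put $\Lambda=\Lambda(A,T)$. If $\nV$ is $T$-complete and $\nW$ is $P$-complete on $Q$, then both $\nV\Lambda\nW$ and $\nV\Lambda\nW\Lambda$ are $P$-complete over $A$.
\end{lemma}

\begin{proof}
The matrices of the two networks are $(vw,vTw)_A$ and $(vw,vTwT)_A$, where $v$ and $w$ are matrices of $\nV$ and $\nW$. They conjugate $P$ into
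\[
\big(v\,wPw^\dagger\,v^\dagger,\ \ \varepsilon\,vT\,wPw^\dagger\,Tv^\dagger\big)_A ,
\]
where $\varepsilon=1$ for the first network, and $\varepsilon=\pm1$ is defined by $TPT=\varepsilon P$ for the second.

A reflection independent of $A$ has the form $(S_0,S_1)_A$, with $S_0,S_1$ reflections on $Q$. By Lemma~\ref{lem:two}(a), there is a reflection $M$ with $MS_0M=\varepsilon S_1$. Choose $v$ with $vTv^\dagger=M$, and then $w$ with $wPw^\dagger=v^\dagger S_0v$. The first component above is now $S_0$, and the second is $\varepsilon MS_0M=S_1$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $A$ and $B$ be axes of two distinct qubits of $Q$. Let $\nM$ and $\nM'$ be networks on $Q$ such that $\nM$ is $B$-complete over $A$ and $\nM'$ is $A$-complete over $B$. Then $\nM\nM'$ is $A$-complete on $Q$.
\end{lemma}

\begin{proof}
Let $S$ be a reflection on $Q$. By Lemma~\ref{lem:two}(b), there is a reflection $N$ independent of both $A$ and $S$. Choose a matrix $u$ of $\nM$ with $uBu^\dagger=N$. Then $u^\dagger Su\perp B$, so $\nM'$ has a matrix $u'$ with $u'Au'^\dagger=u^\dagger Su$. Hence $(uu')A(uu')^\dagger=S$.
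\end{proof}

\begin{lemma}\label{lem:demux}
Let $A$ be an axis of a qubit outside $Q$. Let $T$ and $E$ be the two axes of a qubit $t\in Q$, in either order, and put $Q'=Q\setminus\{t\}$ and $\Lambda=\Lambda(A,T)$. Suppose that $\nD_A$ and $\nD_E$ are demultiplexers on $Q'$ for $A$ and for $E$. Suppose also that $\nG$ is $T$-complete on $Q$ and that its matrices have determinant one. Then
\[
\nD_A\,(E)\,\nD_E\,\Lambda\nG\Lambda
\]
is a demultiplexer for $A$ on $Q$.
\end{lemma}

\begin{proof}
Let $(f_0,f_1)_A$, $h=(h_0,h_1)_E$ and $g$ be matrices of $\nD_A$, $(E)\nD_E$ and $\nG$, respectively. The rotation $(E)$ multiplies the two components of a matrix of $\nD_E$ by $e^{i\theta}$ and $e^{-i\theta}$. Thus $\det h=1$, and $h_0h_1^\dagger$ takes every value in $\U(Q')$. The matrix of the whole network is $(u_0,u_1)_A$, where
\[
u_0=f_0\,h\,g,\qquad u_1=f_1\,h\,TgT .
\]
Both components lie in $\SU(Q)$. Since $T$ anticommutes with $E$ and acts only on $t$, it commutes with $f_1$, and $\tilde h:=ThT=(h_1,h_0)_E$. Therefore
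\[
u_0u_1^\dagger\,T=f_0h\,(gTg^\dagger)\,\tilde h^\dagger f_1^\dagger
=\big(f_0h\tilde h^\dagger f_1^\dagger\big)\,\big(f_1\tilde h\,gTg^\dagger\,\tilde h^\dagger f_1^\dagger\big).
\]
With $F=f_0f_1^\dagger$ and $H=f_0h_0h_1^\dagger f_0^\dagger$, this reads
\begin{equation}\label{eq:key}
u_0u_1^\dagger\,T=(HF,\,H^\dagger F)_E\ \big(f_1\tilde h\,gTg^\dagger\,\tilde h^\dagger f_1^\dagger\big).
\end{equation}

Now let $V\in\SU(Q)$ be given. By Lemma~\ref{lem:two}(c), we can write $VT=(k_0,k_1)_E\,S$ with $k_0,k_1$ unitary and $S$ a reflection. As $\det S=\det T$, we have $\det k_0\det k_1=1$. Let $H$ be a unitary square root of $k_0k_1^\dagger$, obtained from a spectral decomposition, and put $F=Hk_1$. Then
\[
HF=k_0,\qquad H^\dagger F=k_1,\qquad(\det F)^2=\det k_0\det k_1=1 .
\]
Changing the sign of one eigenvalue of $H$, if necessary, we may assume that $\det F=1$.

Choose successively $(f_0,f_1)_A$ with $f_0f_1^\dagger=F$, then $h$ with $h_0h_1^\dagger=f_0^\dagger Hf_0$, and then $g$ with $gTg^\dagger=\tilde h^\dagger f_1^\dagger Sf_1\tilde h$. Equation~\eqref{eq:key} becomes $u_0u_1^\dagger T=(k_0,k_1)_ES=VT$. Hence $u_0u_1^\dagger=V$.
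\end{proof}

\begin{lemma}\label{lem:peel}
Let $A$ be an axis of a qubit $c\notin Q$. Suppose that $\nG$ is $A$-complete on $\{c\}\cup Q$ and that its matrices have determinant one. Let $\nD$ be a demultiplexer for $A$ on $Q$, and let $\nN$ be a network whose set of matrices is $\SU(Q)$. Then the set of matrices of $\nG\,(A)\,\nD\,\nN$ is $\SU(\{c\}\cup Q)$.
\end{lemma}

\begin{proof}
All matrices of the network have determinant one. Given $U\in\SU(\{c\}\cup Q)$, choose a matrix $g$ of $\nG$ with $gAg^\dagger=UAU^\dagger$. Then $g^\dagger U=(U_0,U_1)_A$ with $\det U_0\det U_1=1$. Choose $\theta$ such that $V_0=e^{-i\theta}U_0$ has determinant one. Then $V_1=e^{i\theta}U_1$ also has determinant one. Next choose a matrix $d=(d_0,d_1)_A$ of $\nD$ with $d_0d_1^\dagger=V_0V_1^\dagger$. It follows that $U':=d_0^\dagger V_0=d_1^\dagger V_1$ belongs to $\SU(Q)$, and $U=g\exp(i\theta A)\,d\,U'$.
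\end{proof}

\subsection{Recursive construction of the network}

Now, we choose the axes so that the controlled gates disappear. For a network $\nW$, let $\nW\{P\to P'\}$ be the network obtained by replacing each generator equal to $P$ by $P'$. Set
\[
\nG^Z[a,a]=(Z_a)(X_a),\qquad \nG^X[a,a]=(X_a)(Z_a).
\]
For $a<b$, define
\begin{align}
\nM^Z[a,b]&=\nG^Z[a+1,b]\ \ \nG^X[a+1,b]\{X_{a+1}\to Z_aX_{a+1}\},\label{eq:MZ}\\
\nM^X[a,b]&=\nG^X[a,b-1]\ \ \nG^Z[a,b-1]\{Z_{b-1}\to Z_{b-1}X_b\},\label{eq:MX}
\end{align}
where each substitution applies to the second factor only, and
\begin{equation}\label{eq:G}
\nG^Z[a,b]=\nM^Z[a,b]\ \nM^X[a,b],\qquad \nG^X[a,b]=\nM^X[a,b]\ \nM^Z[a,b].
\end{equation}

\begin{proposition}\label{prop:G}
Let $k=b-a+1\ge1$. The network $\nG^Z[a,b]$ is $Z_a$-complete and the network $\nG^X[a,b]$ is $X_b$-complete on $[a,b]$. Each consists of $2\cdot4^{k-1}$ rotations, with generators in
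\[
\mathcal S[a,b]=\{X_j,Z_j:a\le j\le b\}\cup\{Z_jX_{j+1}:a\le j<b\}.
\]
\end{proposition}

\begin{proof}
The length and the set of generators follow by induction from equations~\eqref{eq:MZ}--\eqref{eq:G}. The only element of $\mathcal S[a,b]$ that anticommutes with $Z_a$ is $X_a$, and the only one that anticommutes with $X_b$ is $Z_b$. Let $\nW$ be a network of rotations with generators in $\mathcal S[a,b]$, and let $c\notin[a,b]$. By equation~\eqref{eq:twist}, the following identities hold for all values of the angles:
\begin{equation}\label{eq:absorb}
\begin{aligned}
\nW\{X_a\to Z_cX_a\}&=\Lambda(Z_c,Z_a)\,\nW\,\Lambda(Z_c,Z_a),\\
\nW\{Z_b\to Z_bX_c\}&=\Lambda(X_c,X_b)\,\nW\,\Lambda(X_c,X_b).
\end{aligned}
\end{equation}

We prove completeness by induction on $k$. The case $k=1$ was noted after Definition~\ref{def:complete}. Let $k\ge2$. By equation~\eqref{eq:absorb}, $\nM^Z[a,b]$ has the form $\nV\Lambda\nW\Lambda$ of Lemma~\ref{lem:double}, with $A=Z_a$, $T=Z_{a+1}$ and $P=X_b$. So it is $X_b$-complete over $Z_a$. Likewise, $\nM^X[a,b]$ has this form with $A=X_b$, $T=X_{b-1}$ and $P=Z_a$. So it is $Z_a$-complete over $X_b$. Lemma~\ref{lem:euler} now applies to both products in equation~\eqref{eq:G}.
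\end{proof}

Next, we define the demultiplexers. Let $\nD(A;\emptyset)$ be the empty network. For $a\le b$ and $c\notin[a,b]$, set
\begin{align}
\nD(Z_c;[a,b])&=\nD(Z_c;[a+1,b])\ (X_a)\ \nD(X_a;[a+1,b])\ \ \nG^Z[a,b]\{X_a\to Z_cX_a\},\label{eq:DZ}\\
\nD(X_c;[a,b])&=\nD(X_c;[a,b-1])\ (Z_b)\ \nD(Z_b;[a,b-1])\ \ \nG^X[a,b]\{Z_b\to Z_bX_c\},\label{eq:DX}
\end{align}
where each substitution applies to the last factor only.

\begin{proposition}\label{prop:D}
Let $|[a,b]|=k\ge0$, and let $A$ be an axis of a qubit outside $[a,b]$. Then $\nD(A;[a,b])$ is a demultiplexer for $A$ on $[a,b]$. It consists of $4^k-1$ rotations, with generators of the forms $X_j$, $Z_j$ and $Z_jX_l$, $j\neq l$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By equation~\eqref{eq:absorb}, the network~\eqref{eq:DZ} is that of Lemma~\ref{lem:demux} with $T=Z_a$ and $E=X_a$. The network~\eqref{eq:DX} is that of the same lemma with $T=X_b$ and $E=Z_b$. The hypothesis on $\nG$ holds by Proposition~\ref{prop:G}, since rotations have determinant one. The generators have the stated forms by construction, and the length is $2(4^{k-1}-1)+1+2\cdot4^{k-1}=4^k-1$.
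\end{proof}

Finally, let $\nN[n+1,n]$ be the empty network, and for $1\le a\le n$ define
\begin{equation}\label{eq:N}
\nN[a,n]=\nG^Z[a,n]\ (Z_a)\ \nD(Z_a;[a+1,n])\ \nN[a+1,n].
\end{equation}

\begin{theorem}[\textbf{Exact synthesis with the minimum number of gates}]\label{thm:main}
Let $n\ge1$.
\begin{itemize}
\item[(a)] The set of matrices of $\nN[1,n]$ is $\SU(2^n)$.
\item[(b)] The network $\nN[1,n]$ has no fixed gates. It consists of exactly $4^n-1$ rotations, with generators of the forms $X_j$, $Z_j$ and $Z_jX_l$, $j\ne l$. Of these, $(2^n-1)(2^{n-1}-1)$ act on two qubits.
\item[(c)] Almost every $U\in\SU(2^n)$ requires at least $4^n-1$ rotations in any circuit on $n$ qubits made of Pauli rotations and $\cnot$ gates. This holds even if the circuit may depend on $U$ and a global phase is ignored.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:peel} and Propositions~\ref{prop:G} and~\ref{prop:D}, by downward induction on $a$ in equation~\eqref{eq:N}.

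For (b), the step that adds the $k$-th qubit contributes $2\cdot4^{k-1}+1+(4^{k-1}-1)=4^k-4^{k-1}$ rotations. The total is therefore $4^n-1$. To count the two-qubit gates, note that $\nG^Z[a,b]$ and $\nG^X[a,b]$ contain the same generators with the same multiplicities. Let $k=b-a+1$. For $k\ge2$ the generator $X_a$ occurs only in the two factors of $\nM^X[a,b]$, where the substitution leaves it unchanged. Hence it occurs $2^{k-1}$ times, and in the same way so does $Z_b$. Let $t_k$ and $t'_k$ be the numbers of two-qubit generators in the networks $\nG$ and $\nD$ on an interval of length $k$. Then $t_1=t'_0=0$ and
\[
t_k=4t_{k-1}+2\cdot2^{k-2}\quad(k\ge2),\qquad t'_k=2t'_{k-1}+t_k+2^{k-1}\quad(k\ge1).
\]
Thus $t_k=4^{k-1}-2^{k-1}$ and $t'_k=\frac12(4^k-2^k)$. Consequently,
\[
\sum_{k=1}^n(t_k+t'_{k-1})=\frac32\sum_{k=1}^n\big(4^{k-1}-2^{k-1}\big)=(2^n-1)(2^{n-1}-1).
\]

Part (c) is the usual dimension argument \cite{smb}. A network with $p<4^n-1$ rotations defines a smooth map from $\mathbb R^p$ to $\U(2^n)$ modulo phases, which is a manifold of dimension $4^n-1$. Its image has measure zero, and there are only countably many networks.
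\end{proof}

\begin{example}
For $n=1$ we obtain the Euler decomposition $(Z_1)(X_1)(Z_1)$. For $n=2$ the network is
\[
\underbrace{(Z_2)(X_2)(Z_1X_2)(Z_2)\,(X_1)(Z_1)(Z_1X_2)(X_1)}_{\nG^Z[1,2]}\ (Z_1)\
\underbrace{(X_2)(Z_2)(Z_1X_2)}_{\nD(Z_1;[2,2])}\
\underbrace{(Z_2)(X_2)(Z_2)}_{\nN[2,2]},
\]
with $15$ gates, three of which are entangling. For $n=3$ there are $63$ gates, $21$ of which are entangling.
\end{example}

\begin{remark}
\begin{itemize}
\item[(a)] Equation~\eqref{eq:N} shows that the network is scalable. To pass from $n$ to $n+1$ qubits, we add a qubit at the top and append $3\cdot4^n$ gates to the existing circuit.
\item[(b)] Almost all two-qubit gates act on consecutive qubits. By Proposition~\ref{prop:G}, exceptions arise only from the substitutions in equations~\eqref{eq:DZ} and~\eqref{eq:DX}. A demultiplexer on $k$ qubits contains $k2^{k-1}$ substituted generators. Summing over $k<n$, fewer than $n2^{n-1}$ gates of $\nN[1,n]$ are exceptions.
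\end{itemize}
\end{remark}

\subsection{Algorithmic computation of the angles}

The proofs above are constructive and apply to every target, including those with repeated eigenvalues or singular values. They give Algorithm~\ref{alg}, in which ``solve'' means that we find the angles of a subnetwork together with the resulting matrix.

\begin{algorithm}[H]
\caption{Computing the angles of $\nN[1,n]$}\label{alg}
\begin{algorithmic}
\Require $U\in\SU(2^n)$
\Ensure Angles for which the matrix of $\nN[1,n]$ equals $U$
\For{$a=1,\dots,n$}
\State Solve $gZ_ag^\dagger=UZ_aU^\dagger$ in $\nG^Z[a,n]$, recursively by Lemmas~\ref{lem:euler} and~\ref{lem:double}
\State Write $g^\dagger U=(e^{i\theta}V_0,e^{-i\theta}V_1)_{Z_a}$ with $\det V_0=\det V_1=1$, and assign $\theta$ to $(Z_a)$
\State Solve $d_0d_1^\dagger=V_0V_1^\dagger$ in $\nD(Z_a;[a+1,n])$, recursively by Lemma~\ref{lem:demux}
\State $U\gets d_0^\dagger V_0$
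\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:cost}
If a spectral or cosine-sine decomposition of order $d$ is counted as $O(d^3)$ operations, then Algorithm~\ref{alg} takes $O(8^n)$ operations.
\end{proposition}

\begin{proof}
Apart from its recursive calls, a call on $k$ qubits performs a bounded number of decompositions and products of matrices of order at most $2^k$. The costs $\gamma_k$ and $\delta_k$ for $\nG$ and $\nD$ therefore satisfy $\gamma_k=4\gamma_{k-1}+O(8^k)$ and $\delta_k=2\delta_{k-1}+\gamma_k+O(8^k)$. Both are $O(8^k)$, and we sum over $k\le n$.
\end{proof}

\section{Quantum circuit representation with $\cnot$ gates}\label{sec:cnot}

In this section, the rotations act on one qubit and the only other gate is the $\cnot$. With control $j$ and target $l$, we have $\cnot_{(j,l)}=\Lambda(Z_j,X_l)=\Lambda(X_l,Z_j)$. We now use the form $\nV\Lambda\nW$ of Lemma~\ref{lem:double}, which needs only one controlled gate.

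Let $Q$ be an interval, and let $P$ be an axis of an end qubit $j$ of $Q$. If $|Q|=1$, set $\hG(P;Q)=(P)(\bar P)$, where $\bar P$ is the other axis of qubit $j$. If $|Q|\ge2$, let $l$ be the other end of $Q$ and put $B=Z_l$. Let $P'$ be the axis of the neighbor of $j$ in $Q$ whose letter, $X$ or $Z$, differs from that of $P$. Let $B'$ be the $X$ axis of the neighbor of $l$ in $Q$. Define
\begin{equation}\label{eq:hG}
\begin{aligned}
\hG(P;Q)={}&\hG(P';Q\setminus\{j\})\ \Lambda(P,P')\ \hG(B;Q\setminus\{j\})\\
&\hG(B';Q\setminus\{l\})\ \Lambda(B,B')\ \hG(P;Q\setminus\{l\}),
\end{aligned}
\end{equation}
where the second line continues the first. In each of the four subnetworks, the axis lies on an end of the smaller interval, as required. Both fixed gates are $\cnot$ gates between neighbors.

With empty networks for empty intervals, define also
\begin{align}
\hD(c;[a,b])&=\hD(c;[a+1,b])\ (Z_a)\ \hD(a;[a+1,b])\ \cnot_{(c,a)}\ \hG(X_a;[a,b])\ \cnot_{(c,a)},\label{eq:hD}\\
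\hN[a,n]&=\hG(Z_a;[a,n])\ (Z_a)\ \hD(a;[a+1,n])\ \hN[a+1,n].\label{eq:hN}
\end{align}

\begin{theorem}\label{thm:cnot}
For every $n\ge1$, the set of matrices of $\hN[1,n]$ is $\SU(2^n)$. The network consists of exactly $4^n-1$ rotations $R_x$ and $R_z$, together with
\[
\tfrac13(4^n-1)+2^n-2n-1
\]
$\cnot$ gates. If $\cnot$ gates are available only between consecutive qubits, then $3(2^n-2n)$ additional $\cnot$ gates suffice.
\end{theorem}

\begin{proof}
We first show, by induction on $|Q|$, that $\hG(P;Q)$ is $P$-complete. This is clear for $|Q|=1$. For $|Q|\geq 2$, Lemma~\ref{lem:double} shows that the first line of equation~\eqref{eq:hG} is $B$-complete over $P$, and that the second line is $P$-complete over $B$. Lemma~\ref{lem:euler} completes the step.

For $|Q|=k$, this network has $2\cdot4^{k-1}$ rotations and $g_k$ $\cnot$ gates, where $g_1=0$ and $g_k=4g_{k-1}+2$. Hence
\[
g_k=\tfrac16(4^k-4).
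\]
Since $g_k$ is even, the matrices of $\hG(P;Q)$ have determinant one.

By induction and Lemma~\ref{lem:demux} with $T=X_a$ and $E=Z_a$, the network $\hD(c;[a,b])$ is a demultiplexer for $Z_c$ on $[a,b]$. On an interval of length $k$ it has $4^k-1$ rotations and $b_k$ $\cnot$ gates, where $b_0=0$ and $b_k=2b_{k-1}+g_k+2$. Hence
\[
b_k=\tfrac13(4^k-4)+2^k .
\]
Lemma~\ref{lem:peel} now shows that the set of matrices of $\hN[1,n]$ is $\SU(2^n)$. The rotations are counted as in Theorem~\ref{thm:main}, and the number of $\cnot$ gates is
\[
\sum_{k=1}^n(g_k+b_{k-1})=\sum_{k=1}^n\big(4^{k-1}+2^{k-1}-2\big)=\tfrac13(4^n-1)+2^n-2n-1 .
\]

For the last statement, take $c=a-1$ in equation~\eqref{eq:hD}. If $a<b$, replace the first factor $\hD(c;[a+1,b])$ by $\hD(a;[a+1,b])$ placed between two SWAP gates on the qubits $c$ and $a$. This does not change the matrices, and now the control of each subnetwork is adjacent to its interval. Doing so recursively inserts $s_k$ SWAP gates, where $s_1=0$ and $s_k=2s_{k-1}+2$, that is, $s_k=2^k-2$. The total is $\sum_{k=1}^{n-1}s_k=2^n-2n$, and each SWAP gate costs three $\cnot$ gates.
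\end{proof}

Algorithm~\ref{alg} and Proposition~\ref{prop:cost} apply to $\hN[1,n]$ as well, since the same lemmas are used. Equation~\eqref{eq:hN} shows that this network is also scalable. Table~\ref{tab:values} evaluates the formulas of Table~\ref{tab:formulas} for small $n$.

\begin{table}[H]
\centering
\begin{tabular}{lrrrrrr}
\toprule
$n$ & 3 & 4 & 5 & 6 & 7 & 8\\
\midrule
Kottmann et al.\ \cite{kottmann} & 19 & 95 & 432 & 1861 & 7766 & 31815\\
Block-ZXZ \cite{krol} & 19 & 95 & 423 & 1783 & 7319 & 29655\\
Kang and Oh \cite{kang} & 19 & 92 & 408 & 1720 & 7064 & 28632\\
Theorem~\ref{thm:cnot} & 22 & 92 & 362 & 1416 & 5574 & 22084\\
\bottomrule
\end{tabular}
\caption{Number of $\cnot$ gates for a general $n$-qubit unitary.}
\label{tab:values}
\end{table}

\begin{remark}
\begin{itemize}
\item[(a)] The count of \cite{kang} exceeds that of Theorem~\ref{thm:cnot} by $\frac{7}{64}4^n-\frac52 2^n+2n+4$, which is positive for all $n\ge5$. For $n\le4$ our circuit does not lower the $\cnot$ count.
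\item[(b)] The block-ZXZ step gives the recursion $c_n=4c_{n-1}+3\cdot2^{n-1}-2$ for the $\cnot$ count \cite{krol}. Starting it from the optimal value $c_3=14$ leads to the leading coefficient $\frac{19}{48}$, which is still larger than $\frac13$.
\end{itemize}
\end{remark}

\section{Conclusion}\label{sec:concl}

In this paper, we have constructed a scalable network of $4^n-1$ one- and two-qubit rotations that represents every matrix in $\SU(2^n)$. No shorter network can do so. The same recursion gives a circuit with the optimal number of one-qubit rotations and $\frac13 4^n+O(2^n)$ $\cnot$ gates, and in both cases the angles follow from matrix factorizations without any optimization. We have also shown that a single SRBB layer is exactly universal.

All statements concern exact arithmetic; we have not implemented the algorithm or studied its numerical stability. The $\cnot$ count of Theorem~\ref{thm:cnot} remains above the lower bound of \cite{smb}, and so the conjecture of \cite{brick} is not settled here. Finally, the network of Theorem~\ref{thm:main} contains a small fraction of gates between distant qubits. It would be interesting to know whether exactly $4^n-1$ rotations suffice on a line, or more generally for every set of Pauli strings that generates $\SU(2^n)$.

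\end{document}
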